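\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\bar\sigma}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Timelike homotopies and minimization]
{Timelike homotopies: a short proof by minimization}
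\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An open subset of a Lorentzian manifold can be enlarged by repeatedly
deforming timelike hypersurfaces, or by repeatedly deforming timelike
arcs, with the initial position and the boundary kept in the set already
reached. The Timelike Homotopy Theorem of Le~Rousseau and Rauch states
that the two procedures have the same outcome. This note gives a short
proof. Both outcomes equal the smallest open superset whose complement
has no spacelike exterior normal. The proof consists of one explicit
family of paraboloids and two minimizations. It applies to deformations
of hypersurfaces that are merely continuous in the deformation parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the geometry behind unique continuation for wave
equations. Throughout, $(\cL,g)$ is a Lorentzian manifold without
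boundary, of dimension $1+d\ge 2$ and signature $(-,+,\dots,+)$. No time
orientation or causality condition is assumed, and only the continuity
of $g$ is used.

A vector $v$ is {\bf timelike} when $g(v,v)<0$. A covector $\eta$ is
{\bf spacelike} when $g^*(\eta,\eta)>0$, where $g^*$ is the dual metric.
Both conditions are open. A nonzero covector is spacelike exactly when it
annihilates a timelike vector (Lemma~\ref{lem:covector}). A $C^1$ curve
or hypersurface is {\bf timelike} when it has a timelike tangent vector
at every point. For a hypersurface this means that the conormals are
spacelike. In the language of \cite{LRR}, it is noncharacteristic and
nonspacelike.

\medskip
{\bf Two ways to enlarge an open set.}
John's global form of Holmgren's theorem \cite{John} propagates the zeros
of a solution along a moving hypersurface. Moving curves are much easier
to construct. Le~Rousseau and Rauch \cite{LRR} compare the two, using the
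following notions.

\begin{definition}\label{def:families}
Suppose that $\cM$ is a compact $C^1$ manifold with boundary and that
$F:[0,1]\times\cM\to\cL$ is continuous. Write $F_\sigma=F(\sigma,\cdot)$.

{\bf (i)} $F$ is a {\bf deformation of timelike hypersurfaces} when
$\dim\cM=d$ and each $F_\sigma$ is a $C^1$ embedding with timelike image.

{\bf (ii)} $F$ is a {\bf homotopy of timelike curves} when $\cM=[a,b]$,
each $F_\sigma$ is a timelike $C^1$ curve, and $\sigma\mapsto F_\sigma$
is continuous with values in $C^1([a,b];\cL)$.

In both cases $F$ {\bf reaches} the points of its image, and $F$ is
{\bf based in} a set $A\subset\cL$ when
$F_0(\cM)\cup F([0,1]\times\partial\cM)\subset A$.
\end{definition}

\begin{definition}\label{def:reach}
For $A\subset\cL$, denote by $\fd^1A$ the set of points reached by
deformations of timelike hypersurfaces based in $A$. Denote by $\fh^1A$
the set of points reached by homotopies of timelike curves based in $A$.
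With $\fc$ standing for either $\fd$ or $\fh$, set
\[
 \fc^{n+1}A=\fc^1(\fc^nA),\qquad
 \fc^\infty A=\bigcup_{n\ge1}\fc^nA .
\]
\end{definition}

These are the sets of \cite{LRR}, where $A$ is open and the $\fc^nA$ are
shown to be open. Allowing arbitrary $A$ spares us that verification.
Our goal is Theorem~1.12 of \cite{LRR}.

\begin{theorem}[\bf Timelike Homotopy Theorem]\label{thm:THT}
Every open set $\cO\subset\cL$ satisfies $\fh^\infty\cO=\fd^\infty\cO$.
\end{theorem}

{\bf A local criterion.}
We do not convert curves into hypersurfaces or hypersurfaces into curves.
Instead, each is compared with a condition that involves neither.

\begin{definition}\label{def:saturated}
An open set $U\subset\cL$ is {\bf saturated} when the following holds.
If $\phi$ is $C^1$ near a point $y$, $d\phi(y)$ is spacelike, and $U$
contains all points near $y$ at which $\phi<\phi(y)$, then $y\in U$.
\end{definition}

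In terms of the closed set $K=\cL\setminus U$, saturation says that, for
$C^1$ functions $\phi$,
\begin{equation}\label{eq:S}
 d\phi \text{ is never spacelike at a local minimum of } \phi|_K .
\end{equation}
The next theorem contains Theorem~\ref{thm:THT}.

\begin{theorem}\label{thm:main}
For every open set $\cO\subset\cL$, both $\fh^\infty\cO$ and
$\fd^\infty\cO$ are equal to the smallest saturated open set containing
$\cO$.
\end{theorem}

{\bf Earlier work.}
The only proof of Theorem~\ref{thm:THT} that we know is the original one
\cite[Sections 2.2 and 2.3]{LRR}. It first shows, by two perturbation
arguments, that $\fd^1\cO$ and $\fh^1\cO$ are open. It then builds
bulging tubes around curves, and bulging curves inside hypersurfaces,
using adapted diffeomorphisms, cutoffs, and matched small scales. Here
the only family constructed is \eqref{eq:caps}, which serves for curves
and hypersurfaces at once.

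There is also a difference in scope. The original proof writes nearby
hypersurfaces as $C^1$ graphs over a limiting one. This is valid when
$\sigma\mapsto F_\sigma$ is continuous in the $C^1$ topology, but does
not follow from the definition (Example~\ref{ex:fold}). We treat the
definition as it stands. Brouwer's fixed point theorem enters for that
purpose only (Remark~\ref{rem:C1}).

The tools are classical. Arguing at the first contact of a moving surface
is John's method, and the paraboloids go back to Holmgren's theorem; they
also appear in \cite[Appendix B]{LRR}. The differentials in \eqref{eq:S}
are, up to sign and regularity, the exterior normals of Bony \cite{Bony}
and H\"ormander \cite[Section 8.5]{Hormander}, and producing them from
nearest points is a device of that theory. Minimizing over pairs of
points with a penalty, as in \eqref{eq:pair}, is borrowed from viscosity
solutions \cite{CL}.

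The closest antecedent of Proposition~\ref{prop:trap} is due to
Strohmaier \cite[proof of Theorem 3.2]{Strohmaier}. He shows that zeros
propagate along fixed endpoint homotopies of smooth timelike curves. He
constructs a tubular neighborhood and inflates a tube until it touches
the support. The absence of spacelike normals to a support is also the
mechanism of the timelike tube theorem of Strohmaier and Witten
\cite{SW1,SW2}.

\medskip
{\bf Outline.}
Section~\ref{sec:proof} is the complete proof of Theorem~\ref{thm:main}.
Section~\ref{sec:complements} discusses the continuity hypothesis and
derives the consequence for wave equations. Appendix~\ref{app} proves the
two standard facts that are used.

\section{Paraboloids, minima, and the proof of the theorem}
\label{sec:proof}

\subsection{Reachable points form a saturated set}

\begin{proposition}\label{prop:caps}
Suppose that $\cO$ is open and that $\fc$ is $\fd$ or $\fh$. Then
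$U_\fc:=\bigcup_{n\ge1}\Int(\fc^n\cO)$ is saturated and contains $\cO$.
\end{proposition}

\begin{proof}
A constant family made of a small timelike disk or arc shows that
$\Int A\subset\fc^1A$ for any set $A$. Therefore the open sets
$\Int(\fc^n\cO)$ increase with $n$ and contain $\cO$. In particular, each
compact subset of $U_\fc$ lies in some $\fc^n\cO$.

Suppose that $\phi$ and $y$ are as in Definition~\ref{def:saturated},
with $U=U_\fc$. Complete $z=\phi-\phi(y)$ to $C^1$ coordinates
$(w,z)\in\R^d\times\R$ centered at $y$. The kernel of $d\phi(y)$ contains
a timelike vector. After a linear change of $w$, that vector is
$\partial_{w_1}$. For small $r>0$ define
\begin{equation}\label{eq:caps}
 F_\sigma(w)=\big(w,\,-r^2+2\sigma(r^2-|w|^2)\big),
 \qquad |w|\le r,\quad 0\le\sigma\le1 .
\end{equation}
For $r$ small enough, the vectors
$\partial_{w_1}F_\sigma=\partial_{w_1}-4\sigma w_1\partial_z$ are all
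timelike, and the compact disk $D=\{|w|\le r,\ z=-r^2\}$ lies in $U_\fc$.
Choose $n$ with $D\subset\fc^n\cO$.

The map $F$ is a deformation of timelike hypersurfaces based in $D$. Its
restriction to any chord of $\{|w|\le r\}$ parallel to the $w_1$ axis is
a homotopy of timelike curves based in $D$. So, for either choice of
$\fc$,
\[
 \big\{|w|<r,\ -r^2<z<r^2-2|w|^2\big\}
 \ \subset\ \fc^1D\ \subset\ \fc^{n+1}\cO .
\]
The set on the left is a neighborhood of $y$. Hence $y\in U_\fc$.
\end{proof}

\subsection{Timelike families do not leave a saturated set}

\begin{proposition}\label{prop:trap}
If $U$ is a saturated open set, then $\fh^1U\subset U$ and
$\fd^1U\subset U$.
\end{proposition}

\begin{proof}
{\bf Step 1. First contact.}
Suppose that a family $F$ of either kind is based in $U$ and reaches
$K=\cL\setminus U$. In the compact set $F^{-1}(K)$ choose $(\bs,m)$ with
$\bs$ minimal. Then
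\[
 \bs>0,\qquad m\notin\partial\cM,\qquad
 F_\sigma(\cM)\subset U\ \text{ for }\ \sigma<\bs .
\]
Work in coordinates centered at $m$ on $\cM$ and at $F_{\bs}(m)$ on
$\cL$, so that $0\in K$. For each kind of family we contradict
\eqref{eq:S}.

\medskip
{\bf Step 2. Curves.}
Take $\sigma_n<\bs$ tending to $\bs$. On a small interval $[-r,r]$, the
curves $\gamma_n=F_{\sigma_n}$ lie in the chart for large $n$, and
converge in $C^1$ to $\gamma=F_{\bs}$. Fix a closed coordinate ball $B$
centered at $0$. Choose $(s_n,y_n)$ minimizing
\begin{equation}\label{eq:pair}
 |y-\gamma_n(s)|+s^2,\qquad (s,y)\in[-r,r]\times(K\cap B).
\end{equation}
The value at $(0,0)$ is $|\gamma_n(0)|$, which tends to $0$. Therefore
$s_n\to0$ and $y_n\to\gamma(0)=0$. For large $n$, then, $|s_n|<r$ and
$y_n\in\Int B$.

Since $\gamma_n$ misses $K$, the function $\phi_n(y)=|y-\gamma_n(s_n)|$
is $C^1$ near $y_n$, and $\nu_n:=d\phi_n(y_n)$ has Euclidean length one.
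Minimality in $y$ says that $\phi_n|_K$ has a local minimum at $y_n$.
Minimality in $s$ gives
\[
 \nu_n\cdot\gamma_n'(s_n)=2s_n .
\]
Pass to a subsequence with $\nu_n\to\nu$. The unit covector $\nu$
annihilates the timelike vector $\gamma'(0)$, so it is spacelike at $0$.
Hence $\nu_n$ is spacelike at $y_n$ for large $n$. This contradicts
\eqref{eq:S}.

\medskip
{\bf Step 3. Hypersurfaces.}
Since $F_{\bs}$ is an immersion, $C^1$ coordinates $(w,z)$ can be chosen
so that $F_{\bs}(w)=(w,0)$. Then $dz$ is spacelike at $0$. Fix $0<r<1$ so
small that the coordinates on $\cM$ cover the cube $I=[-2r,2r]^d$, those
on $\cL$ cover $I\times[-r,r]$, and both functions $|w|^2\pm z$ have
spacelike differential on
\[
 Q=\{|w|<r,\ |z|<r\}.
\]
Set $\eps=r^2/2$. Choose $\sigma<\bs$ with $|F_\sigma(w)-(w,0)|<\eps$ on
$I$. The compact set $\Sigma=F_\sigma(I)$ misses $K$. Denote by $V$ the
component of $0$ in the open set $Q\setminus\Sigma$.

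{\it The set $V$ does not meet both $\{z\le-\eps\}$ and $\{z\ge\eps\}$.}
Otherwise there is a path $(p,p_0):[-1,1]\to V$ from the first set to the
second. Write $F_\sigma=(f,f_0)$, with $f$ valued in $\R^d$, and consider
\[
 G(w,s)=\big(f(w)-p(s),\ p_0(s)-f_0(w)\big)
 \quad\text{on}\quad I\times[-1,1].
\]
Where $w_j=\pm2r$, one has $\pm G_j>2r-\eps-r>0$. Where $s=\pm1$, one has
$\pm G_{d+1}>0$. By the Poincar\'e--Miranda theorem
(Lemma~\ref{lem:miranda}), $G$ has a zero. So the path meets $\Sigma$,
which is absurd.

Changing the sign of $z$ if necessary, we may assume $z\ge-\eps$ on
$\overline V$. Choose a point $q$ minimizing $\phi=|w|^2+z$ on the
compact set $K\cap\overline V$. As $\phi(q)\le\phi(0)=0$, the coordinates
of $q$ satisfy $|w|^2\le-z\le\eps$. Thus $q\in Q$. Also $q\notin\Sigma$,
because $q\in K$. A component is closed in $Q\setminus\Sigma$, so
$q\in V$. Since $V$ is open, $\phi|_K$ has a local minimum at $q$. This
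contradicts \eqref{eq:S}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:trap} and induction, every saturated open set
containing $\cO$ contains both $\fd^\infty\cO$ and $\fh^\infty\cO$. By
Proposition~\ref{prop:caps}, this applies to $U_\fh$ and to $U_\fd$.
Therefore
\[
 \fd^\infty\cO\ \subset\ U_\fh\ \subset\ \fh^\infty\cO
 \ \subset\ U_\fd\ \subset\ \fd^\infty\cO .
\]
The sets coincide. They form a saturated open set that contains $\cO$ and
lies in every other such set. \qed

\section{Folds and domains of determinacy}\label{sec:complements}

\subsection{The continuity hypothesis}

\begin{remark}\label{rem:C1}
If deformations of hypersurfaces are required to be continuous in the
$C^1$ topology, Step~3 can be deleted. Choose a $C^1$ arc $\alpha$ in
$\cM$ with $\alpha(0)=m$ and $(F_{\bs}\circ\alpha)'(0)$ timelike, and
apply Step~2 to the curves $F_{\sigma_n}\circ\alpha$.
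\end{remark}

Definition~\ref{def:families} allows more, as the next example shows.

\begin{example}\label{ex:fold}
Choose a smooth embedded plane curve $\Gamma$ with $\Gamma(u)=(u,0)$ for
$|u|\ge1$, and with an S-shaped fold in between, along which the tangent
line takes every direction. In Minkowski space $\R_t\times\R^2_x$ define,
for $t^2+u^2\le4$ and $0\le\sigma<1$,
\[
 F_\sigma(t,u)=\Big(t,\ (1-\sigma)\,\Gamma\big(u/(1-\sigma)\big)\Big),
 \qquad F_1(t,u)=(t,u,0).
\]
Then $|F_\sigma-F_1|\le C(1-\sigma)$, and $\partial_t$ is tangent to every
surface. So $F$ is a deformation of timelike hypersurfaces. As
$\sigma\to1$ the fold shrinks to the $t$ axis, and the normal direction
$\partial_{x_2}$ of the limit is tangent to $F_\sigma(\cM)$ at points
approaching the origin. On no fixed neighborhood of the origin are these
surfaces graphs over the limit.
\end{example}

\subsection{Propagation of zeros}
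Saturation is exactly the property that local uniqueness gives to the
complement of a support. So Theorem~1.13 of \cite{LRR} follows with no
appeal to John's theorem.

\begin{corollary}
Suppose that $P$ is a second order operator on $\cL$ with smooth
coefficients and principal symbol $g^*$. Suppose that a local $H^2$
solution of $Pu=0$, with $u=\nabla u=0$ on a timelike $C^1$ hypersurface,
always vanishes near that hypersurface. If $u\in H^2_{\rm loc}(\cL)$
solves $Pu=0$ and vanishes on an open set $\cO$, then $u$ vanishes on
$\fh^\infty\cO$.
\end{corollary}

\begin{proof}
Set $U=\cL\setminus\supp u$, and take $\phi$ and $y$ as in
Definition~\ref{def:saturated}. Near $y$, the level set
$\{\phi=\phi(y)\}$ is a timelike hypersurface and $u$ vanishes on one
side of it. The traces of $u$ and $\nabla u$ are therefore zero, so
$y\in U$. Thus $U$ is saturated, and Theorem~\ref{thm:main} gives
$\fh^\infty\cO\subset U$.
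\end{proof}

\appendix
\section{Two standard facts}\label{app}

\begin{lemma}\label{lem:covector}
A nonzero covector is spacelike if and only if it annihilates a timelike
vector.
\end{lemma}

\begin{proof}
Use linear coordinates in which the metric at the point is $-t^2+|x|^2$,
and write the covector as $(\tau,\xi)$. If $|\tau|<|\xi|$, it annihilates
the timelike vector $(1,-\tau\xi/|\xi|^2)$. Conversely, suppose that
$\tau t+\xi\cdot x=0$ with $|x|<|t|$. Then $\xi\ne0$, and
$|\tau|\le|\xi|\,|x|/|t|<|\xi|$.
\end{proof}

\begin{lemma}[Poincar\'e--Miranda; see \cite{Kulpa}]\label{lem:miranda}
Suppose that $R=\prod_{j=1}^N[-r_j,r_j]$ and that $G:R\to\R^N$ is
continuous, with $\pm G_j\ge0$ on the face $x_j=\pm r_j$ for each $j$.
Then $G$ has a zero.
\end{lemma}

\begin{proof}
Define $\Pi:\R^N\to R$ by truncating the $j$th coordinate to
$[-r_j,r_j]$. Brouwer's theorem gives $x\in R$ with $x=\Pi(x-G(x))$. If
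$G_j(x)>0$, this equation forces $x_j=-r_j$, where $G_j\le0$. The case
$G_j(x)<0$ is excluded in the same way.
\end{proof}

\end{document}
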